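\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathcal{R}_M}
\newcommand{\RSP}{\mathcal{R}_{SP}}
\begin{document}
\title{Tight Bounds for Vickrey Auctions with Extra Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sivan and Syrgkanis extended the Bulow--Klemperer theorem to bidders whose value
distributions are mixtures of $k$ regular distributions, one per population
group. They showed that the Vickrey auction is a $2$-approximation to the optimal
revenue after recruiting one extra bidder from every group, or a single bidder
from a hazard rate dominant group. We show that the exact ratio in both theorems
is a constant $\alpha\approx1.508$ defined by a differential equation, and that
first-order stochastic dominance suffices in the second. If instead every bidder
is duplicated, we show that the exact ratio is $4/3$, which closes the gap between
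$4/3$ and $2$ left by Hartline and Roughgarden in 2009. Finally, with no dominance
assumption, a single well-chosen extra bidder gives a $7/3$-approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Competition can substitute for knowledge of the market. Bulow and
Klemperer~\cite{BK96} made this precise for a single item and i.i.d.\ regular
bidders: with one more bidder, the Vickrey auction earns at least as much as the
optimal auction did without her. Once bidders are not identically distributed,
only a fraction of the optimal revenue can be guaranteed in this way. In this
paper we determine that fraction for three recruiting policies studied in the
literature.

We work in the model of Sivan and Syrgkanis~\cite{SS13}. The population consists
of $k$ groups with regular value distributions $G_1,\dots,G_k$. Each bidder comes
from a random group, with probabilities that may vary from bidder to bidder, so
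the bidders are in general irregular and non-i.i.d. The seller uses targeted
advertising to recruit extra bidders from groups of his choice, and runs the
Vickrey auction with no reserve. The benchmark is the optimal revenue from the
original bidders.

\paragraph{The gap between $4/3$ and $2$.}
Hartline and Roughgarden~\cite{HR09} proved that duplicating each of $n$
independent regular bidders gives a $2$-approximation, and that the ratio can be
$4/3$. Sivan and Syrgkanis obtained the factor $2$ with one recruit per group, and
also with a single recruit from a hazard rate dominant group. They noted the lower
bound of $4/3$ and left the tightness of their factor open. The following example
suggests that recruiting per bidder and recruiting per group have different
answers.

\begin{example}[Dealers and collectors]
\label{ex:main}
A dealer has value $1$, and a collector has a value that exceeds $t$ with
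probability $1/(1+t)$. Offering a very high price to the collector, and then the
price $1$ to the dealer, earns revenue arbitrarily close to $2$. With a second
dealer and a second collector, the Vickrey auction earns
$1+\int_1^\infty(1+t)^{-2}dt=3/2$. This is the example of~\cite{HR09}.

Now replace the collector by $n_0$ independent collectors whose values are scaled
down by a factor $n_0$. The optimal revenue is still $2$, but one more collector
hardly matters. With one recruit per group, the Vickrey revenue tends to $1+1/e$
as $n_0\to\infty$, and the ratio exceeds $1.46$.
\end{example}

\subsection*{Our Results}

Our main constant is defined as follows. The equation
\begin{equation}
\label{eq:ode}
(1+y(z))\,y'(z)=y(z)-\frac1z
\end{equation}
has exactly one solution on $(0,\infty)$ with $0<y(z)\le1/z$. Let $c$ be its fixed
point and put $\alpha=1/c$. We prove that $1.5<\alpha<1.516$. Numerical
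integration gives $\alpha\approx1.508$.

\paragraph{First result (Main result, Section~\ref{sec:targeted}): Targeted
advertising gives an $\alpha$-approximation.}
Suppose that the highest value among the recruits first-order stochastically
dominates every $G_j$. We show that the optimal revenue is then at most $\alpha$
times the Vickrey revenue. This covers one recruit from each group, and also one
recruit from a dominant group. It therefore improves both Theorem~1 and Theorem~2
of~\cite{SS13}, and weakens the hypothesis of the latter.

\paragraph{Tightness (Section~\ref{sec:tight}).}
The constant $\alpha$ is the best possible in both theorems. This remains so under
hazard rate dominance, and even if every bidder's group is publicly known.

\paragraph{Second result (Section~\ref{sec:duplicates}): Duplicating every bidder
gives a $4/3$-approximation.}
The first instance in Example~\ref{ex:main} is the worst case for any number of
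regular bidders. Fu, Liaw and Randhawa~\cite{FLR19} proved this for two bidders.
For general $n$, the best earlier bound that we know of is the factor $2$
of~\cite{HR09}.

\paragraph{Third result (Section~\ref{sec:single}): One extra bidder without
dominance.}
In every market, one recruit from the group with the highest upper quartile gives
a $7/3$-approximation. We do not determine the best constant for this problem. We
show that it is at least $14/9>\alpha$, so dominance cannot simply be dropped from
the first result.

\paragraph{Related Work.}
The factor $2$ for one recruit per group of regular bidders is due to Roughgarden,
Talgam-Cohen and Yan~\cite{RTY12}. Sivan and Syrgkanis~\cite{SS13} passed to
mixtures by revealing the groups to the optimal auction, and we reuse that step.
For regular bidders, Fu et al.~\cite{FLR19} showed that a single duplicate secures
a $0.108$ fraction of the optimal revenue, and they proposed choosing it by a
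quantile. Feng and Jin~\cite{FJ24} showed that the best single duplicate earns at
least as much as the best anonymous reserve. Together with the anonymous pricing
bound of Jin et al.~\cite{JLQTX19}, this gives the factor $2.62$. Our third result
improves that factor and applies to mixtures.

The only consequence of regularity used in our upper bounds is the inscribed
triangle property of Hartline and Roughgarden~\cite{HR14}, studied in~\cite{FJ24}
as quasi-regularity. Our lower bound uses many small bidders with triangular
revenue curves, a type of instance familiar from anonymous
pricing~\cite{AHNPY19,JLQTX19,JL26}. The upper bounds $\alpha$ and $4/3$ compare
the two auctions one price level at a time, using a potential function to carry
surplus revenue between levels.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic model.}
One item is sold to $n$ bidders with quasi-linear utilities. Auctions are dominant
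strategy truthful and ex post individually rational, with non-negative payments.
We write $\RM$ for the supremum of their expected revenues from the original
bidders, and $\RSP$ for the expected revenue of the Vickrey auction on the
original and extra bidders together.

\paragraph{Distributions.}
The bidders are assigned to groups according to an arbitrary joint distribution.
Given the assignment, all values, including those of the extra bidders, are
independent and non-negative. A member of group $j$ has distribution function
$G_j$.

\paragraph{Regularity.}
A distribution $G$ is regular if its revenue curve $R(q)=qG^{-1}(1-q)$ is concave.
For a positive density on an interval, this is the usual monotonicity of the
virtual value. Since $R\ge0$, concavity makes $R(q)/(1-q)$ non-decreasing. Hence
\begin{equation}
\label{eq:qr}
t\cdot\frac{1-G(t)}{G(t)}\in[0,\infty]\quad\text{is non-increasing in }t>0.
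\end{equation}
All our upper bounds hold whenever each $G_j$ satisfies~\eqref{eq:qr}.

\paragraph{Two reductions.}
In proving upper bounds we may assume that the assignment to groups is
deterministic. Indeed, revealing it can only help the optimal auction, and has no
effect on the Vickrey auction~\cite{SS13}.

We may also assume that the values of the original bidders are bounded. Replace
each such value $v$, and in Section~\ref{sec:duplicates} each duplicate's value,
by $\min\{v,h\}$. This preserves~\eqref{eq:qr} and does not increase $\RSP$. Any
fixed auction collects the same payments as before when all values are below $h$.
By monotone convergence, letting $h\to\infty$ recovers at least its original
revenue.

So from now on bidder $i$ has an independent, bounded value $v_i$ whose
distribution function $F_i$ satisfies~\eqref{eq:qr}. We write $q_i=1-F_i$,
$F=\prod_iF_i$ and $F_{-i}=\prod_{j\ne i}F_j$.

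\paragraph{Revenue Objective.}
Let $N(t)$ be the probability that at most one participant in the Vickrey auction
has value above $t$. For $t\ge0$, let
\[
u_i(t)=\max_{s\ge0}\,(s-t)\Pr[v_i\ge s]
\]
be the monopoly profit from bidder $i$ when the seller has cost $t$. The function
$u_i$ is convex, non-increasing and $1$-Lipschitz, and it vanishes for large $t$.
Put $p_i=-u_i'$, $D_i=1-p_i$, $D=\prod_iD_i$ and $D_{-i}=\prod_{j\ne i}D_j$.
Statements involving these derivatives are meant for almost every $t>0$, and we
often omit the argument $t$.

Let $\phi_i$ be bidder $i$'s ironed virtual value. Myerson's theorem~\cite{M81}
(see also~\cite[Ch.~3]{H}) says that the optimal expected profit of a seller with
cost $t$ is $\E[\max_i(\phi_i-t)^+]$. For one bidder this reads
$u_i(t)=\E[(\phi_i-t)^+]$, so $p_i(t)=\Pr[\phi_i>t]$. Therefore
\begin{equation}
\label{eq:rev}
\RM=\int_0^\infty(1-D)\,dt,\qquad \RSP=\int_0^\infty(1-N)\,dt.
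\end{equation}
To relate the two integrands, we use the quantities
\[
x_i=\frac{u_i}{t},\qquad \theta_i=\frac1{1+x_i}=\frac{t}{t+u_i}.
\]
The next lemma is a version of the triangle argument in the geometric proof of the
Bulow--Klemperer theorem for one bidder~\cite{DRY10}.

\begin{lemma}
\label{lem:triangle}
(a) If $0<\tau<s$ and $\pi=\Pr[v_i\ge s]$, then
$q_i(\tau)\ge s\pi/(s\pi+\tau(1-\pi))$.

\noindent(b) We have $F_i\le\theta_iD_i$ and
$\int_t^\infty q_i(\tau)^2d\tau\ge u_i(1-\theta_iD_i)$.
\end{lemma}
\begin{proof}
Comparing $\tau$ with points tending to $s$ from below in~\eqref{eq:qr} gives
$\tau q_i(\tau)/F_i(\tau)\ge s\pi/(1-\pi)$, which is (a).

If $u_i(t)=0$, then $\theta_i=D_i=1$ and (b) is trivial. Otherwise let $s>t$ be an
optimal price at cost $t$. The line $\tau\mapsto(s-\tau)\pi$ supports $u_i$ at
$t$, so $p_i=\pi$ and $s\pi+t(1-\pi)=t+u_i$. Now (a) gives
$q_i(t)\ge s\pi/(t+u_i)=1-\theta_iD_i$, and also
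\[
\int_t^\infty q_i^2\,d\tau\ge
\int_t^s\Big(\frac{s\pi}{s\pi+\tau(1-\pi)}\Big)^2d\tau
=(s-t)\pi\cdot\frac{s\pi}{t+u_i}=u_i(1-\theta_iD_i).
\]
\qed\end{proof}

\section{Targeted Advertising and the Exact Ratio}
\label{sec:targeted}

In this section we treat both recruiting policies of~\cite{SS13} at once.

\begin{theorem}
\label{thm:main}
Consider $n$ bidders whose distributions are mixtures of regular distributions
$G_1,\dots,G_k$. Suppose that the highest value $v_*$ among the extra bidders is
independent of the original bidders' groups and values, and that
$\Pr[v_*>t]\ge1-G_j(t)$ for all $j$ and $t$. Then $\RM\le\alpha\,\RSP$. In
particular, this holds with
\begin{enumerate}
\item[(i)] one extra bidder from each group, or
\item[(ii)] one extra bidder from a group that first-order stochastically
dominates the others.\footnote{The usual hazard rate order, in which the hazard
rate is zero to the left of the support, implies first-order dominance. This is
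how we read Theorem~2 of~\cite{SS13}. Comparing hazard rates only on the common
support gives no guarantee: take one bidder uniform on $[1,1+\varepsilon]$ and an
exponential recruit with mean $\varepsilon$.}
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first shows that $\alpha$ is well defined, and the
second builds the potential function from the solution of~\eqref{eq:ode}.

\begin{lemma}
\label{lem:ode}
Equation~\eqref{eq:ode} has exactly one solution on $(0,\infty)$ with
$0<y\le1/z$. The function $\ell(z)=z-y(z)$ satisfies $\ell'\ge1$ and has a unique
zero $c$. Moreover, $0.66<c<2/3$.
\end{lemma}
\begin{proof}
Write the equation as $y'=f(z,y)$, where $f(z,y)=(y-1/z)/(1+y)$ is increasing in
$y\ge0$. Let $y_j$ be the solution with $y_j(j)=0$. As $z$ decreases from $j$, it
stays in the region $0<y<1/z$, because $f(z,0)<0$ and $f(z,1/z)=0>(1/z)'$.
Solutions do not cross, so as $j\to\infty$ the $y_j$ increase to a solution $y$
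with $0<y\le1/z$. Then $y'\le0$, so $\ell'\ge1$. Also $\ell$ is negative near $0$
and tends to infinity, so it has a unique zero.

Suppose that $w\ge0$ tends to $0$ at infinity and satisfies $w'\ge f(z,w)$ on
$[z_0,\infty)$. Then $w\le y$ there, since otherwise $w-y$ would be positive and
increasing from some point on. Likewise $w'\le f(z,w)$ implies $w\ge y$. This
proves uniqueness.

To bound $c$, put $s=1/(1+z)$ and $w=s+\beta s^3+\gamma s^4$. Expanding shows that
$(1+w)w'-w+1/z$ equals $s^3/(1-s)$ times
\begin{multline*}
\Delta=s-\beta(1+2s+s^2-4s^3)-\gamma s(1+3s+s^2-5s^3)\\
-s^4(1-s)(\beta+\gamma s)(3\beta+4\gamma s).
\end{multline*}
First take $(\beta,\gamma)=(0,\frac49)$ and $s\le\frac23$. Here
$1+3s+s^2-5s^3<2.15$ and $\frac{64}{81}s^5(1-s)<0.04$, so $\Delta>0$. Thus
$y(0.66)\ge w(0.66)>0.6609$, and $c>0.66$.

Next take $(\beta,\gamma)=(\frac1{15},\frac25)$ and $s\le\frac35$. Then
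$-15\Delta\ge1-7s+19s^2+2s^3-30s^4$. On $[0,\frac25]$ this polynomial is at least
$1-7s+14s^2>0$. On $[\frac25,\frac35]$ it is concave and positive at both ends.
Thus $y(\frac23)\le w(\frac23)=0.66624<\frac23$, and $c<\frac23$.
\qed\end{proof}

\begin{lemma}
\label{lem:potential}
For $A\ge0$ define $g(A)=1-c-e^{-\ell}\big(1-y(1+\ell)\big)$, where $y$ and $\ell$
are evaluated at $z=ce^A$. Then $g$ increases from $g(0)=0$ to the limit $1-c$,
and $0<g'\le g'(0)=c$. For all real numbers $A\ge0$, $D\in[0,1]$ and
$0\le Q\le A-\ln D$,
\begin{equation}
\label{eq:key}
1-De^{-A}(1+Q)-c(1-D)\ \ge\ g(A)-Qg'(A).
\end{equation}
Equality holds if $Q=A-\ln D=\ell(ce^A)$.
\end{lemma}
\begin{proof}
Using $\ell'=1-y'$ and~\eqref{eq:ode},
\[
\frac{d}{dz}\Big[e^{-\ell}\big(1-y(1+\ell)\big)\Big]
=e^{-\ell}\big(-1+y\ell-\ell(1+y)y'\big)=-\frac{ye^{-\ell}}{z}.
\]
Hence $g'(A)=ye^{-\ell}$, and the claims about $g$ follow from
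Lemma~\ref{lem:ode}. They also give~\eqref{eq:key} when $D=0$.

For $D>0$ put $L=A-\ln D$. The left side of~\eqref{eq:key} minus the right side is
\[
\Gamma(L,Q)=1-c-g+e^{-L}(z-1-Q)+Qg'.
\]
Fix $A$, and regard $\Gamma$ as defined for all $L\ge0$. It is affine in $Q$, so
it suffices to check $Q=L$ and $Q=0$.

The derivative of $\Gamma(L,L)$ is $e^{-\ell}(z-\ell)-e^{-L}(z-L)$. The function
$e^{-L}(z-L)$ decreases on $[0,z]$ and is negative afterwards, and $0\le\ell<z$.
So $\Gamma(L,L)$ is minimized at $L=\ell$, where it equals
$e^{-\ell}\big(1-y(1+\ell)+(y-1)+\ell y\big)=0$. Finally,
\[
\Gamma(L,0)=(1-e^{-L})(1-c-g)+e^{-L}\,\Gamma(0,0)\ge0.
\]
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If at most one participant exceeds $t$, then either no original bidder does, or
exactly one does and $v_*\le t$. Since $\Pr[v_*\le t]\le F_i(t)$ for every $i$,
\[
N\le F+\sum_iq_iF_{-i}F_i=F\Big(1+\sum_iq_i\Big).
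\]
The right side is non-decreasing in each $F_i\in[0,1]$, because its partial
derivative is $F_{-i}(q_i+\sum_jq_j)$. By Lemma~\ref{lem:triangle} we may
therefore replace each $F_i$ by $\theta_iD_i$. This gives $N\le De^{-A}(1+Q)$,
where
\[
A=\sum_i\ln(1+x_i),\qquad
Q=\sum_i(1-\theta_iD_i)\le-\sum_i\ln(\theta_iD_i)=A-\ln D.
\]
Since $(t+u_i)'=D_i$, we have $tA'=\sum_i(\theta_iD_i-1)=-Q$. So~\eqref{eq:key}
yields
\[
(1-N)-c(1-D)\ \ge\ g(A)-Qg'(A)=\frac{d}{dt}\big[t\,g(A(t))\big].
\]
The function $t\,g(A(t))$ is Lipschitz, tends to $0$ as $t\to0$, and vanishes for
large $t$. Integrating and using~\eqref{eq:rev} gives $\RSP-c\,\RM\ge0$.
\qed\end{proof}

\paragraph{Non-targeted advertising.}
Theorems~3 and~4 of~\cite{SS13} concern recruits drawn from the whole population,
and they use the factor $2$ as a black box. With the same numbers of recruits,
their ratios improve to $\alpha\frac{k+1}{k}$ and $\alpha\frac{e}{e-1}$.

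\section{A Matching Lower Bound}
\label{sec:tight}

We now construct markets that follow the equality case of
Lemma~\ref{lem:potential}. Their groups are so large that the recruits have almost
no effect.

\begin{theorem}
\label{thm:tight}
For every $\varepsilon>0$ there is a market in which
$\RM>(\alpha-\varepsilon)\RSP$ after one extra bidder is recruited from each
group. In this market every bidder's group is deterministic, every group is
regular with a positive density on an interval starting at $0$, and one group
hazard rate dominates the others. Hence $\alpha$ is optimal in both parts of
Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
\emph{A continuous market.} For $z>c$ let
\[
t(z)=\exp\int_z^\infty\frac{d\zeta}{\zeta\,\ell(\zeta)}.
\]
The function $\ell$ has a simple zero at $c$, and $\ell(\zeta)\sim\zeta$ at
infinity. So $t(z)$ is a decreasing bijection from $(c,\infty)$ onto $(1,\infty)$.
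Put $A=\ln(z/c)$ and $M=\ell-A$. Then $M=0$ at $z=c$, and~\eqref{eq:ode} gives
$dM/dz=\ell/(z(1+y))>0$.

From now on regard $\ell$, $A$ and $M$ as functions of $t>1$. Both $A$ and $M$
decrease from $\infty$ to $0$, and
\begin{equation}
\label{eq:path}
tA'=-\ell,\qquad (tA)'=-M,\qquad (t\ell)'=tM'.
\end{equation}
In particular, $a=\lim_{t\to\infty}tA(t)$ exists and is finite, and $M$ is
integrable at infinity. Define
\[
V=1+\int_1^\infty\big(1-e^{-\ell}(1+\ell)\big)\,dt,\qquad
W=1+a+\int_1^\infty(1-e^{-M})\,dt.
\]
With $D=e^{-M}$ and $Q=\ell$, equality holds in~\eqref{eq:key}, and the right side
is $(t\,g(A))'$. Integrating over $(1,\infty)$ gives
$(V-1)-c(W-1-a)=ca-(1-c)$, that is, $V=cW$. It remains to find markets with
$\RSP\le V+o(1)$ and $\RM\ge W-o(1)$.

\emph{A finite market.} Choose $1<s_1<\dots<s_k=h$. Put
$\mu_j=M(s_j)-M(s_{j+1})$ for $j<k$, and $\mu_k=\ell(h)$. Let $n_0$ be a large
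integer and let $b_j=s_j\mu_j/(n_0-\mu_j)$. Group $j$ contains $n_0$ original
bidders. Its distribution satisfies $1-G_j(t)=b_j/(b_j+t)$ on $[0,s_j]$, and the
remaining mass $\mu_j/n_0$ is uniform on $[s_j,s_j+1/n_0]$. The virtual value
equals $-b_j$ on the first interval, and is positive and increasing on the second.
So $G_j$ is regular.

Add one more group, containing no original bidder, with $1-G_0(t)=b_0/(b_0+t)$ on
$[0,\infty)$, where $b_0=\max_{j\ge1}b_j$. It is regular, and its hazard rate
$1/(b_0+t)$ is at most that of every other group.

\emph{The Vickrey revenue.} Let $n_0\to\infty$. For $t>0$ other than the $s_j$,
the number of participants above $t$ converges in distribution to a Poisson
variable with mean $\Lambda(t)=\frac1t\sum_{s_j>t}s_j\mu_j$. By~\eqref{eq:path},
$s_j\mu_j\le s_j\ell(s_j)-s_{j+1}\ell(s_{j+1})$ for $j<k$. Summing, and using that
$t\ell(t)$ decreases, we get $\Lambda(t)\le\ell(t)$ for $t>1$. The second highest
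value never exceeds $h+1$, so bounded convergence gives
\[
\lim_{n_0\to\infty}\RSP=\int_0^\infty\big(1-e^{-\Lambda}(1+\Lambda)\big)\,dt\le V.
\]

\emph{The optimal revenue.} Offer the price $s_j$ to each original bidder in group
$j$, in decreasing order of price, until someone accepts. For every large $n_0$
this earns at least
\[
\int_0^h\Big(1-\exp\Big(-\sum_{s_j>t}\mu_j\Big)\Big)dt.
\]
The sum equals $M(s)+A(h)$, where $s$ is the first grid point above $t$. As the
grid in $(1,h]$ is refined, the integral therefore tends to
\[
1+\int_1^h(1-e^{-M})\,dt+\big(1-e^{-A(h)}\big)\int_1^he^{-M}dt.
\]
This tends to $W$ as $h\to\infty$, because $M\to0$ and $hA(h)\to a$. Choosing
first $h$, then the grid, and then $n_0$ gives the required market. Keeping only
the recruit from $G_0$ cannot raise $\RSP$, so the market also serves for
part~(ii).
\qed\end{proof}

\section{Duplicating Every Bidder}
\label{sec:duplicates}

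The lower bound above depends on groups that are large compared with the number of
recruits. In this section each original bidder is matched by a recruit from her
own group.

\begin{theorem}
\label{thm:duplicates}
Consider $n$ bidders with independent regular distributions $F_1,\dots,F_n$, and
recruit one extra bidder from each $F_i$. Then $\RM\le\frac43\RSP$. The constant
is optimal for every $n\ge2$.
\end{theorem}

Here $N=F^2+2\sum_iq_iF_iF_{-i}^2$. We will write $\frac34\RM$ as the integral of
$1-T$, where
\[
T(x,D)=2\eta-1+D(1-\eta^2),\qquad \eta=\max\Big\{\frac12,\frac1{1+x}\Big\},
\]
and $x$ is a suitable function of $t$. Note that $T$ is non-negative and
non-increasing in $x$. We would like to have $T\ge N$ at every price level, but
this can fail even for one bidder. The remedy is a correction term for each
bidder,
\[
C_i=F_iF_{-i}^2\Big[q_i^2-(1-\theta_i)^2-p_i(1-\theta_i)(1+\theta_i+q_i)\Big].
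\]
The next two lemmas show that each $C_i$ has a non-negative integral, and that
$T-N\ge\sum_iC_i$ pointwise.

\begin{lemma}
\label{lem:correction}
For every $i$ we have $\int_0^\infty C_i\,dt\ge0$.
\end{lemma}
\begin{proof}
Let
\[
Z(t)=\int_t^\infty q_i(\tau)^2d\tau-\frac{u_i(t)^2}{t+u_i(t)}.
\]
This function is Lipschitz and vanishes for large $t$. Since
$u_i/(t+u_i)=1-\theta_i$, differentiation and Lemma~\ref{lem:triangle}(b) give
\[
-Z'=q_i^2-(1-\theta_i)^2-p_i(1-\theta_i^2),\qquad
Z\ge u_i\theta_ip_i=t(1-\theta_i)p_i\ge0.
\]
The weight $\omega=F_iF_{-i}^2$ is non-decreasing. Differentiating~\eqref{eq:qr}
gives $tF_i'\ge F_iq_i$ almost everywhere. Hence the measure $d\omega$ is at least
$(\omega q_i/t)\,dt$. Integrating by parts and dropping the non-negative boundary
term at $0$, we get
\[
\int_0^\infty\omega\,(-Z')\,dt\ \ge\ \int_{(0,\infty)}Z\,d\omega\ \ge\
\int_0^\infty\omega\,(1-\theta_i)p_iq_i\,dt.
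\]
The first integrand minus the last is $C_i$.
\qed\end{proof}

\begin{lemma}
\label{lem:pointwise}
Let $x_i\ge0$, $p_i\in[0,1]$ and $0\le F_i\le\theta_iD_i$ be arbitrary numbers,
with the other quantities defined from them as above. Put $X=\sum_ix_i$. Then
\[
T(X,D)\ \ge\ N+\sum_iC_i.
\]
\end{lemma}
\begin{proof}
If some $F_i$ is $0$, the right side vanishes. So assume that all $F_i$ are
positive.

We first reduce to the case $F_i=\theta_iD_i$. Fix all $x_j$ and $F_j$, and let
$\eta$ correspond to $X$. The left side minus the right side is affine in $p_i$,
with slope
\[
-(1-\eta^2)D_{-i}+(1-\theta_i)\,F_i(2+\theta_i-F_i)\,F_{-i}^2.
\]
We have $F_{-i}^2\le D_{-i}$. Since $F_i\le\theta_i$, we have
$F_i(2+\theta_i-F_i)\le2\theta_i$. Since $\eta\le\max\{\frac12,\theta_i\}$, we have
$2\theta_i(1-\theta_i)\le\min\{\frac34,1-\theta_i^2\}\le1-\eta^2$. So the slope is
at most $0$, and we may raise the $p_i$ one at a time until $F_i=\theta_iD_i$ for
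every $i$.

Now put $\rho_i=p_i/D_i$. Substituting $F_i=D_i/(1+x_i)$ gives
\[
\frac{q_i}{F_i}=x_i+(1+x_i)\rho_i,\qquad
C_i=F^2\rho_i\,\frac{p_i(1-x_i)-2x_i^2}{1+x_i}.
\]
As $N=F^2(1+2\sum_iq_i/F_i)$, it follows that
\[
N+\sum_iC_i=F^2\Big[1+2X+\sum_i\rho_i\Big(3p_i+D_i\,\frac{2+4x_i}{1+x_i}\Big)\Big].
\]
We have $F\le D/(1+X)$ and $\frac{2+4x_i}{1+x_i}\le\kappa$, where
$\kappa=\frac{2+4X}{1+X}$. Put $E=1/D=\prod_i(1+\rho_i)$, so that
$E\ge1+\sum_i\rho_i$. It suffices to prove
\begin{equation}
\label{eq:goal}
(1+X)^2E^2\,T(X,D)-(1+2X)\ \ge\ \sum_i\rho_i(3p_i+\kappa D_i).
\end{equation}

\emph{Case $X\ge1$.} Here $T=\frac34D$ and $\frac34(1+X)^2\ge1+2X$. So the left
side of~\eqref{eq:goal} is at least $(1+2X)(E-1)\ge(1+2X)\sum_i\rho_i$. This is
enough, because $1+2X\ge\max\{3,\kappa\}$ and $p_i+D_i=1$.

\emph{Case $X<1$.} Here $(1+X)^2\,T=1-X^2+D(2X+X^2)$. So the left side
of~\eqref{eq:goal} factors as $(E-1)\big[(1-X^2)E+1+2X\big]$. Since
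$E-1\ge\sum_i\rho_i$, and $E\ge1+p_i$ for each $i$, it is at least
\[
\sum_i\rho_i\Big[p_i(3+2X-2X^2)+D_i(2+2X-X^2)\Big].
\]
Finally, $3+2X-2X^2\ge3$ and $2+2X-X^2=\kappa+\frac{X^2(1-X)}{1+X}\ge\kappa$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:duplicates}]
Assume that $\RM>0$, and let $x(t)=\frac1t\int_t^\infty(1-D)\,d\tau$. Since
$1-D\le\sum_ip_i$, we have $x\le\sum_ix_i=X$. Define the continuously
differentiable function
\[
\psi(x)=\frac{x^2}{1+x}\quad(x\le1),\qquad \psi(x)=\frac{3x-1}{4}\quad(x\ge1).
\]
With $\eta=\max\{\frac12,\frac1{1+x}\}$, in both ranges we have $\psi'=1-\eta^2$
and $x\psi'-\psi=(1-\eta)^2$. Let $U(t)=t\,\psi(x(t))$. Since $tx'=-(x+1-D)$,
\[
-U'=(1-\eta)^2+(1-D)(1-\eta^2)=1-T(x,D).
\]
Moreover, $U$ vanishes for large $t$ and tends to $\frac34\RM$ as $t\to0$.
By~\eqref{eq:rev} and Lemmas~\ref{lem:pointwise} and~\ref{lem:correction},
\begin{align*}
\RSP-\tfrac34\RM&=\int_0^\infty\big(T(x,D)-N\big)\,dt\\
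&\ge\int_0^\infty\big(T(X,D)-N\big)\,dt\ \ge\ \sum_i\int_0^\infty C_i\,dt\ \ge\ 0.
\end{align*}
For optimality, add $n-2$ bidders of value $0$ to the first instance in
Example~\ref{ex:main}.
\qed\end{proof}

\section{Just One Extra Bidder without Dominance}
\label{sec:single}

In this section the groups need not be comparable, and only one bidder may be
recruited. The seller needs to know only which group has the highest upper
quartile $m_j=\min\{t\ge0:G_j(t)\ge3/4\}$.

\begin{theorem}
\label{thm:single}
Consider $n$ bidders whose distributions are mixtures of regular distributions
$G_1,\dots,G_k$. Recruit one extra bidder from a group that maximizes $m_j$. Then
$\RM\le\frac73\RSP$.
\end{theorem}
\begin{proof}
If $\max_jm_j=0$, then~\eqref{eq:qr} forces all values to be $0$. Otherwise scale
the values so that $\max_jm_j=3$. Then $q_i(3)\le\frac14$ for every original
bidder. Let $q_*(t)$ be the probability that the recruit's value exceeds $t$.
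Lemma~\ref{lem:triangle}(a), applied to the recruit, gives $q_*(t)\ge1/(1+t)$ for
$0<t<3$.

We split the optimal revenue in the spirit of Ronen's lookahead
auction~\cite{R01}. Let $P(t)$ be the probability that at least two original
bidders exceed $t$. Then
\[
1-N=P+q_*\sum_iq_iF_{-i},\qquad 1-D\le P+\sum_ip_iF_{-i}.
\]
To see the inequality, note that $p_i\le q_i$ by Lemma~\ref{lem:triangle}(b).
Independently for each $i$, mark a sub-event of $\{v_i>t\}$ of probability $p_i$.
If a marked event occurs, then either two bidders exceed $t$ or only the marked
bidder does.

Let $Y_i$ be the highest value among the other original bidders, or $0$ if there
are none. Its distribution function is $F_{-i}$. The integral
$\int_0^\infty P\,dt$ is the expected second highest original value, so it is at
least $\sum_i\E[Y_iq_i(Y_i)]$. By~\eqref{eq:rev},
\[
7\RSP-3\RM\ \ge\ \sum_i\E\Big[4Y_iq_i(Y_i)+7\int_{Y_i}^\infty q_iq_*\,d\tau-3u_i(Y_i)\Big].
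\]
It therefore suffices to show that, for every $t\ge0$,
\begin{equation}
\label{eq:term}
4tq_i(t)+7\int_t^\infty q_iq_*\,d\tau\ \ge\ 3u_i(t).
\end{equation}
We may assume that $u_i(t)=(s-t)\pi>0$, where $\pi=\Pr[v_i\ge s]$.

Suppose that $s\le3$. Since $q_i\ge\pi$ on $[t,s)$, the left side
of~\eqref{eq:term} minus the right side is at least
\[
\pi\Big(7t+7\int_t^s\frac{d\tau}{1+\tau}-3s\Big)\ \ge\ \pi\big(7\ln(1+s)-3s\big).
\]
This is non-negative by concavity, because $7\ln4>9$.

Suppose that $s>3$, and put $b=s\pi/(1-\pi)$. By~\eqref{eq:qr},
$b\le3q_i(3)/F_i(3)\le1$. Also $u_i(t)\le b$, and Lemma~\ref{lem:triangle}(a)
gives $q_i(\tau)\ge b/(1+\tau)$ for $0<\tau<s$. If $t\ge3$, then already
$4tq_i(t)\ge3b$. If $t<3$, the left side of~\eqref{eq:term} is at least
\[
\frac{4tb}{1+t}+7b\int_t^3\frac{d\tau}{(1+\tau)^2}
=b\Big(\frac94+\frac3{1+t}\Big)\ \ge\ 3b.
\]
\qed\end{proof}

\emph{Lower bound.} In the first instance of Example~\ref{ex:main}, multiply the
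collector's value by $a=5/9$, so that $\RM=14/9$. Recruiting a dealer yields
revenue $1$. Recruiting a collector yields
$2a\ln(1+1/a)-a+2a^2/(1+a)<0.99$. The best ratio attainable with one recruit and
no dominance assumption thus lies in $[14/9,\,7/3]$. Its exact value remains open.

\end{document}
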